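\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{Sizes of Simultaneous Cores Converge from Below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Even-Zohar proved that the normalized size of a random $(s,t)$-core partition converges in law to Watson's $U^2$. We show that once $s$ and $t$ exceed an absolute constant, the size is stochastically dominated by its limit, and we determine the gap between their quantiles, at every level, up to a constant factor. This gives an exact formula for the Wasserstein distance, a tail bound with sharp constants, and the precise range in which the limit law describes either tail.
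\end{abstract}

\maketitle

In the Young diagram of a partition, the \emph{hook} of a box consists of that box, the rest of its row to the right, and the rest of its column below. An \emph{$(s,t)$-core} is a partition with no hook of length $s$ or $t$. For coprime $s$ and $t$ there are $\frac1{s+t}\binom{s+t}{s}$ of them \cite{And}. Let $X_{st}$ be the number of boxes in a uniformly random one, and put
$$Y=\frac{X_{st}}{st(s+t)/2}.$$

Johnson \cite{Joh} proved Armstrong's formula $EX_{st}=\frac1{24}(s-1)(t-1)(s+t+1)$. Ekhad and Zeilberger \cite{EkZ} computed higher moments and predicted a limit law. Their prediction was confirmed by Even-Zohar \cite{EZ}: as $s,t\to\infty$,
$$Y\ \xrightarrow{\ D\ }\ U^2\sim\sum_{k\ne0}\frac{Z_k^2}{4\pi^2k^2},$$
where the $Z_k$ are independent standard normal variables. We replace this limit by a two-sided inequality that holds on the whole probability space.

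\begin{thm}\label{main}
There are absolute constants $s_0,c,C>0$ such that, for all coprime $t\ge s\ge s_0$, the variables $Y$ and $U^2$ can be coupled so that almost surely
$$c\,\min\Big\{U^2,\frac{1+U^4}{s}\Big\}\ \le\ U^2-Y\ \le\ C\,\min\Big\{U^2,\frac{1+U^4}{s}\Big\}.$$
\end{thm}

No relation between the growth of $s$ and $t$ is assumed. Since the gap has a sign, some consequences have no error term at all.

\begin{cor}\label{cor}
Let $t\ge s\ge s_0$ be coprime.
\begin{enumerate}
\item For every $y\ge0$ we have $P[Y>y]\le P[U^2>y]\le 2e^{-2\pi^2y}$. Neither $2$ nor $2\pi^2$ can be improved.
\item The Wasserstein distance $\mathcal W_1$ between the laws of $Y$ and $U^2$ is exactly
$$\frac{s^2+st+t^2-1}{12\,st(s+t)}.$$
\item Let $s\to\infty$ and $y=y(s,t)>0$. Then $P[Y>y]\sim P[U^2>y]$ if and only if $y/\sqrt s\to0$, and $P[Y\le y]\sim P[U^2\le y]$ if and only if $y\sqrt s\to\infty$.
\end{enumerate}
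\end{cor}

\begin{rmk*}
The domination fails for some small pairs. The $(3,4)$-cores have sizes $0,1,2,2,5$, so there $P[Y\ge\frac5{42}]=\frac15$, while $2e^{-5\pi^2/21}<0.191$. We have not computed $s_0$, and we do not know whether $(3,4)$ is the only exception.
\end{rmk*}

The form of Theorem~\ref{main} is modeled on Tusn\'ady's inequality for the binomial law, see \cite{MZ}. As shown in \cite{EZ}, $Y$ is a shift of Watson's two-sample statistic \cite{Wat}. Thus (1) also says that, for large coprime sample sizes, the shifted test with asymptotic critical values is conservative at every level. The closest earlier results concern such statistics. G\"otze \cite{Got} gave expansions with additive errors for independent samples, and Cs\"org\H o and Faraway \cite{CF} studied the first correction term for Watson's one-sample statistic. Large deviations on the logarithmic scale were treated by Mogul'ski\u\i\ \cite{Mog} and Nikitin \cite{Nik}. A comparison at all levels needs the sign of the relative error in both tails, and we know of no earlier result of that kind.

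Several of our tools are borrowed. We use the Lebedev--Milin inequality to rule out a competing phase, as Mun and Rosenzweig \cite{MR} do for mean-field models on the circle. High frequencies are handled by G\"otze's form of Weyl differencing \cite{Got}. The transfer operator for the lower tail is a lattice version of the one for the one-dimensional Coulomb gas \cite{Bax}.

\subsection*{Plan}
We begin by passing from partitions to words and Laplace transforms. We then bound an exponential moment of the size, and the transform at high frequencies. The next three parts compare $Y$ with $U^2$ in the bulk and upper tail, in the lower tail, and among the smallest partitions. The last part joins these ranges.

\medskip
\subsection*{Words and Transforms}
Throughout, $s\le t$ are coprime, $s$ is large, and $c,C$ are positive constants that may change from line to line. Put
$$N=s+t,\quad p=\frac sN,\quad q=\frac tN,\quad n=Npq\in[s/2,s],\quad \delta=\frac{1-pq}{n}\asymp\frac1n.$$
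Let $\eta\in\{0,1\}^{\Z/N}$ be a uniformly random word with $s$ ones. Let $h_j=\sum_{i=1}^j(\eta_i-p)$, with average $\bar h$. Watson's two-sample statistic is $W=\frac1{Nn}\sum_{j}(h_j-\bar h)^2$. Even-Zohar's size formula, together with a formula of Persson \cite{Per}, gives the equality in law
\begin{equation}\label{YW}
Y\sim W-d,\qquad d=\frac{1-N^{-2}}{12n},
\end{equation}
see the proof of the main theorem in \cite{EZ}. From now on $Y=W-d$. Note that $\eta$ is a Bernoulli$(p)$ sequence conditioned on $h_N=0$, an event of probability $(1+O(1/n))/\sqrt{2\pi n}$.

For functions on $\Z/N$, write $\av{f}$ for the average and $\|f\|$ for the maximum modulus. Let $e_k$, for $-N/2<k\le N/2$ and $k\ne0$, be the real Fourier basis of the mean-zero functions, with $\av{e_k^2}=1$. Then
$$W=\sum_k\frac{\xi_k^2}{2\theta_k},\qquad \xi_k=\frac1{\sqrt n}\sum_je_k(j)\eta_j,\qquad\theta_k=2N^2\sin^2\frac{\pi k}{N}.$$

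Let $F_Y$ and $F$ be the distribution functions of $Y$ and $U^2$, and let a bar denote the complementary tail. Set $M(\theta)=Ee^{\theta Y}$ and $L(\theta)=Ee^{\theta U^2}=z/\sin z$, where $z^2=\theta/2$. The classical formulas
$$\bar F(y)=2\sum_{m\ge1}(-1)^{m-1}e^{-2\pi^2m^2y},\qquad F(y)=\sqrt{\frac2{\pi y}}\sum_{m\ge0}e^{-(2m+1)^2/(8y)}$$
give $F'/F\asymp y^{-2}$ for $y\le1$, and $F'\asymp\bar F\asymp e^{-2\pi^2y}$ for $y\ge\frac12$.

For $\sigma\neq0$, the function $e^{-|\sigma|u}1_{u>0}$ lies between two continuous integrable functions whose spectra are in $[-H,H]$ and whose integrals differ by $2\pi/H$ \cite{GV}. Hence
\begin{equation}\label{perron}
\frac1{2\pi i}\int_{\sigma-iH}^{\sigma+iH}M(\theta)e^{-\theta y}\frac{d\theta}{\theta}+O\Big(\frac{e^{-\sigma y}}{H}\int_{-H}^H|M(\sigma+i\tau)|\,d\tau\Big)=\begin{cases}\bar F_Y(y),&\sigma>0,\\-F_Y(y),&\sigma<0.\end{cases}
\end{equation}

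\medskip
\subsection*{An Exponential Moment}
The transform $L$ has a pole at $2\pi^2$. The finite model has room to spare there.

\begin{prop}\label{moment}
$E\exp(2\pi^2W+cW^2/n)\le n^C$.
\end{prop}

\begin{proof}
Let $\xi$ be the step function on $\R/\Z$ equal to $N(\eta_j-p)/\sqrt n$ on the $j$th cell of length $1/N$. Let $x_k$ be its coefficients in the orthonormal basis of sines and cosines, so $|x_k|\le3\sqrt n$. The primitive of $\xi$ has variance $\sum x_k^2/(4\pi^2k^2)=W-1/(6N)$. Therefore
$$2\pi^2W=A_1+A_2+O(1),\qquad A_1=\frac{x_1^2+x_{-1}^2}2,\quad A_2=\sum_{2\le|k|\le n}\frac{x_k^2}{2k^2},$$
and $A_1,A_2=O(n)$.

Let $f$ be a real trigonometric polynomial of mean zero, with coefficients $f_k$. Let $a_j$ and $b_j$ be the averages of $e^{qf/\sqrt n}$ and $e^{-pf/\sqrt n}$ on the $j$th cell. By Jensen's inequality, $e^{\int f\xi}\le\prod a_j^{\eta_j}b_j^{1-\eta_j}$. By the inequality of means, $\prod_j(pa_j/\av a+qb_j/\av b)\le1$. Removing the conditioning on $\eta$ thus gives
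\begin{equation}\label{split}
Ee^{\int f\xi}\le C\sqrt n\,\Big(\int e^{qf/\sqrt n}\Big)^s\Big(\int e^{-pf/\sqrt n}\Big)^t.
\end{equation}

The Lebedev--Milin inequality \cite[Chapter 5]{Dur} states that $\log\int e^f\le\frac12\sum|k|f_k^2$. Since $sq^2+tp^2=n$, the right side of \eqref{split} is at most $C\sqrt n\exp(\frac12\sum|k|f_k^2)$. Average this over independent centered Gaussian $f_k$, of variance $1-1/n$ for $|k|=1$ and $3/(2k^2)$ for $2\le|k|\le n$. We get $Ee^{A_1+3A_2/2}\le n^C$.

Next take $f(x)=u\sqrt2\cos2\pi(x-x_0)$ with $0\le u\le5\sqrt n$. The integrals in \eqref{split} are Bessel functions, with $\log I_0(v)\le v^2/4-cv^4$ for bounded $v$. As $q\ge\frac12$, we obtain the bound $C\sqrt n\exp(u^2/2-cu^4/n)$. Chernoff's inequality at $\lceil n\rceil$ equally spaced $x_0$ gives $P[A_1\ge a]\le n^Ce^{-a-ca^2/n}$, and so $Ee^{A_1+cA_1^2/n}\le n^C$.

H\"older's inequality with weights $\frac34,\frac14$ now bounds $E\exp(A_1+\frac98A_2+cA_1^2/n)$ by $n^C$. Finally, $\frac18A_2\ge cA_2^2/n$.
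\end{proof}

\medskip
\subsection*{High Frequencies}

\begin{lem}\label{weyl}
Let $1\le|\tau|\le n^{3/2}$. Then $|M(\sigma+i\tau)|\le Ce^{|\sigma|/n-c\sqrt{|\tau|}}$ for $\sigma\le0$, and $|M(\sigma+i\tau)|\le n^Ce^{-c\sqrt{|\tau|}}$ for $0<\sigma\le2\pi^2$.
\end{lem}

\begin{proof}
By \eqref{YW} we may work with $W$. Put $m=\lfloor\sqrt{|\tau|}\rfloor$, $\ell=\lfloor N/(4m)\rfloor$ and $k=\lfloor n/(50m)\rfloor$, so $k\to\infty$. Take $m$ disjoint blocks of $4\ell$ consecutive sites. In each block, pair every site $j$ of the first half with $j+2\ell$, and call $j$ \emph{active} if the two letters differ. A block is \emph{good} if there are at least $k$ active sites in each of three sets: its first quarter, and the first and last thirds of its second quarter.

For independent letters, a block fails with probability at most $3e^{-cn/m}$. So at least half of the blocks are good, outside an event of probability $e^{-cn}$, also after conditioning on $h_N=0$. That event contributes $O(e^{-cn})$ to $E|e^{(\sigma+i\tau)W}|$. For $\sigma>0$ this follows from Proposition~\ref{moment}, on treating $W>c'n$ separately for a small $c'$.

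Write $e^{\sigma W}$ as the mean of $\exp(n^{-1/2}\sum f_j\eta_j)$ over the Gaussian field $f=\sum_l\sqrt{\sigma/\theta_l}\,Z_le_l$, a multiple of a centered Brownian bridge. If $\sigma\le0$, this weight is a linear phase. If $\sigma>0$, it shifts the mean of $f$ by a function of norm $O(\sqrt W)$, so Proposition~\ref{moment} lets us discard $\|f\|>\sqrt n$ at a cost $O(e^{-cn})$. The total mass of the weight is at most $1$ in the first case and $n^C$ in the second.

Fix $f$ and the set of active sites. In each good block keep $k$ active pairs from each of the three sets, and fix all other letters. Under the modulus of the weight, the remaining variables $\eta_j$ are independent, with means in $[c,1-c]$. It suffices to bound by $Ce^{-cm}$ the mean of $e^{i\tau W}$ times a linear phase.

The variable $\eta_j$ raises $h$ on $[j,j+2\ell)$. Hence, for $j$ in a first quarter and $j'$ in a second quarter, the coefficient of $\eta_j\eta_{j'}$ in $W$ is
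$$\frac2{Nn}\Big((j+2\ell-j')1_{\text{same block}}-\frac{4\ell^2}N\Big).$$
Apply Cauchy--Schwarz, with an independent copy $\tilde\eta$ of the first-quarter variables. The squared modulus of our mean is at most
$$E_{\eta,\tilde\eta}\prod_{j'}\big|Ee^{i\omega_{j'}\eta_{j'}}\big|,\qquad\text{where }\ \omega_{j'}=\omega^{(b)}-\frac{2\tau S_b}{Nn}\,j'\ \text{ in block }b.$$
Here $S_b$ is the sum of $\eta_j-\tilde\eta_j$ over that block's first quarter, and $\omega^{(b)}$ does not depend on $j'$.

The events $\sqrt k\le|S_b|\le2\sqrt k$ are independent and have probability at least $c$. On such an event, phases from the first and last thirds differ by an amount $\asymp k^{-1/2}$. So at least $k$ of them are at distance $ck^{-1/2}$ or more from $2\pi\Z$, and the block contributes a factor at most $(1-c/k)^k\le e^{-c}$.
\end{proof}

\medskip
\subsection*{The Bulk and the Upper Tail}
Let $F^{*3}$ be the distribution function of a sum of three independent copies of $U^2$, and put
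$$\gamma=\tfrac5{72}F'+\tfrac1{12}(F-F^{*3}).$$
Both terms are positive. Since $1-F^{*3}(y)\asymp y^2e^{-2\pi^2y}$ for large $y$, we have $\gamma\asymp(1+y^2)F'$ on $(0,\infty)$.

\begin{prop}\label{bulk}
For a small enough constant $\varepsilon>0$, and an exponent $C$ not depending on it,
\begin{align}
F_Y(y)&=F(y)+\delta\gamma(y)+O(n^{-3/2}y^{-C}F(y)),&& n^{-\varepsilon/4}\le y\le\tfrac12,\label{b1}\\
F_Y(y)&=F(y)+\delta\gamma(y)+O(n^{-3/2}y^3e^{-2\pi^2y}),&&\tfrac12\le y\le\sqrt n/100,\label{b2}\\
\bar F_Y(y)&=2e^{-2\pi^2y}\big(e^{-\delta(2\pi^2y)^2/6}+O(n^{-1/5})\big),&& n^{1/4}\le y\le\sqrt n\log n,\label{b3}\\
\bar F_Y(y)&\ge cn^{-1/2}e^{-2\pi^2y-Cy^2/n},&&1\le y\le cn.\label{b4}
\end{align}
\end{prop}

\begin{proof}
\emph{Step 1: Linear statistics.} For complex $f$ with $\av f=0$, let
$$\Psi(f)=E\exp\Big(n^{-1/2}\sum f_j\eta_j\Big),\qquad R(f)=\Psi(f)e^{-\av{f^2}/2}.$$
Up to a constant, $\Psi$ is an elementary symmetric polynomial in the numbers $e^{f_j/\sqrt n}$. By the Grace--Walsh--Szeg\H o theorem it does not vanish when they all lie in the right half-plane. So $0<|\Psi(f)|\le e^{2n}$ for $\|f\|\le\sqrt n$. By the Borel--Carath\'eodory inequality, the part of $\log\Psi$ of degree $l$ is $O(n(\|f\|/\sqrt n)^l)$. The first four cumulants of sampling without replacement now give, for $\|f\|\le\sqrt n/2$,
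\begin{equation}\label{cum}
\log R(f)=R_1+R_2+O\big((1+\|f\|)^5n^{-3/2}\big),
\end{equation}
$$R_1=\frac{(q-p)\av{f^3}}{6\sqrt n},\qquad R_2=\frac{\av{f^2}}{2N}+\frac{(1-6pq)\av{f^4}-3(q-p)^2\av{f^2}^2}{24n}.$$

This already yields \eqref{b4}. Since $\av{e_1^3}=0$, the function $\Lambda(u)=\log\Psi(ue_1)$ equals $u^2/2+O((|u|^2+|u|^4)/n)$ for complex $|u|\le\sqrt n/4$, and there $\Lambda'''=O(n^{-1/2})$. Put $x=2\pi\sqrt{y+1/n}$ and tilt by $e^{u\xi_1}$, where $\Lambda'(u)=x$. By Esseen's inequality, the tilted law of $\xi_1$ is within $O(n^{-1/2})$ of a normal law with mean $x$ and variance $\asymp1$. It therefore gives mass at least $cn^{-1/2}$ to $(x,x+Cn^{-1/2}]$. Undoing the tilt, $P[\xi_1>x]\ge cn^{-1/2}e^{-x^2/2-Cx^4/n}$. Finally, $\xi_1>x$ implies $Y>y$.

\smallskip
\emph{Step 2: Separating the first mode.} Put $g_k=\theta/(\theta_k-\theta)$. For $0<\theta<\theta_1$, Gaussian integration gives
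\begin{equation}\label{mehler}
Ee^{\theta W}=\prod_k(1-\theta/\theta_k)^{-1/2}\cdot E\,R\Big(\sum_k\sqrt{g_k}\,Z_ke_k\Big).
\end{equation}
The variance $g_1$ blows up at $\theta_1$, so we treat that mode differently. Identify the span of $e_{\pm1}$ with $\R^2$, and let
$$Z=Z_1e_1+Z_{-1}e_{-1},\quad \phi=\sqrt\theta\sum_{|k|\ge2}\frac{Z_ke_k}{\sqrt{\theta_k-\theta}},\quad B=\sum_{|k|\ge2}\frac{Z_ke_k}{\sqrt{\theta_k}}.$$
The variable $\mathcal N=\max\{|Z_1|,|Z_{-1}|,\|B\|\}$ has Gaussian tails uniformly in $N$, because $B$ is a multiple of a sampled Brownian bridge with its lowest modes removed.

Let $\Omega=\{\Re\theta\le3\pi^2,\ |\theta|\le4n^\varepsilon\}$ and $\Theta=1+|\theta|$. On $\Omega$ we have $\sum_{|k|\ge2}|(1-\theta/\theta_k)^{-1/2}-1|\le C\Theta$, and hence $\|\phi\|\le C\Theta^2\mathcal N$. Put $\rho=n^{1/4+5\varepsilon}$. For $b\in[-\rho,\rho]^2$ define $r=|b|^2/2$ and
$$D(b,\theta)=E\big[R(b+iZ+\phi);\ \mathcal N\le\rho\big].$$
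This is even in $\sqrt\theta$, so it is analytic in $\theta\in\Omega$.

We have $\av{b^2}=2r$, $\av{b^3}=0$ and $\av{b^4}=6r^2$. Also $\av{b^2(iZ+\phi)}=r\sqrt{2g_2}\,Z'$ for a standard normal $Z'$. On $\mathcal N\le\rho$, every other term of \eqref{cum} is $O(n^{-1/4+C\varepsilon}(1+\mathcal N)^2)$. Thus
\begin{equation}\label{logR}
\log R(b+iZ+\phi)=(q-p)\frac{r\sqrt{g_2}\,Z'}{\sqrt{2n}}-(1-2pq)\frac{r^2}{4n}+O\big(n^{-1/5}(1+\mathcal N)^2\big).
\end{equation}
On $\Omega$ we have $|g_2|\le1$ and $\Re g_2\le\frac35+o(1)$, so $(\Re\sqrt{g_2})^2\le0.81$. As $(q-p)^2\le1-2pq$, the exponential of the two main terms has $L^{1.1}$ norm at most $1$. H\"older's inequality gives
\begin{equation}\label{D1}
D=e^{-\lambda(\theta)r^2/n}+O(n^{-1/5}),\qquad\lambda(\theta)=\frac{1-2pq-(1-4pq)g_2}4,
\end{equation}
where $\lambda$ is bounded and $\Re\lambda\ge\frac1{11}$.

If $r\le\sqrt n$, then \eqref{logR} shows that $e^{|\log R|}$ has bounded moments, and we can expand the exponential of \eqref{cum}. We have $ER_1=0$, since the field $iZ+\phi$ is centered and stationary. Therefore
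\begin{equation}\label{D2}
D=1+E\big[R_2+\tfrac12R_1^2\big]+O\big(\Theta^C(1+r)^3n^{-3/2}\big).
\end{equation}

Let $L_N^\flat(\theta)=\prod_{|k|\ge2}(1-\theta/\theta_k)^{-1/2}$ and $L^\flat(\theta)=(1-\theta/(2\pi^2))L(\theta)$. Since $\sum1/\theta_k=(1-N^{-2})/6$ and $\theta_k=2\pi^2k^2(1+O(k^2/N^2))$, we have on $\Omega$
$$L_N^\flat=L^\flat\cdot(1+O(\Theta^C/N^2)),\qquad|L^\flat|\le Ce^{-c\sqrt{|\theta|}}.$$

\smallskip
\emph{Step 3: Analytic continuation.} Define
$$\widetilde M(\theta)=\frac{L_N^\flat(\theta)}{2\pi}\int_{[-\rho,\rho]^2}e^{-(1-\theta/\theta_1)r}D(b,\theta)\,db.$$
We claim that
\begin{equation}\label{cont}
Ee^{\theta W}=\widetilde M(\theta)+O(e^{-n^\varepsilon})\qquad\text{for }\ |\theta|\le2n^\varepsilon,\quad\Re\theta\le\theta_1-n^{-1/2-\varepsilon}.
\end{equation}

First let $\theta\in[1,2]$ and $a=\theta/\theta_1$. The entire function $\mathcal R(v)=E[R(v+\phi);\|B\|\le\rho]$ on $\mathbb C^2$ is at most $e^{o(\rho^2)}$ for $|v|\le3\rho$, by \eqref{cum}. The integral in $\widetilde M$ is
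$$\frac1{2\pi}\iint e^{-(1-a)|b|^2/2-|Z|^2/2}\,\mathcal R(b+iZ)\,db\,dZ,$$
over two copies of $[-\rho,\rho]^2$. For fixed $Z$, move each coordinate of $v=b+iZ$ to the real segment $[-\rho,\rho]$. The vertical sides contribute $O(e^{-c\rho^2})$. The integral over $Z$ is now Gaussian, and up to the same error we are left with $a^{-1}\int_{[-\rho,\rho]^2}e^{-|v|^2/(2g_1)}\mathcal R(v)\,dv$.

So, up to this error, $\widetilde M$ is the right side of \eqref{mehler} with an event of probability $O(e^{-c\rho^2})$ removed. The field $f$ in \eqref{mehler} satisfies $ER(f)^2\le E\Psi(2f)\le Ee^{9W}\le n^C$. By Cauchy--Schwarz, $Ee^{\theta W}-\widetilde M(\theta)=O(e^{-c\rho^2})$ on $[1,2]$.

Both functions are analytic and bounded by $n^C$ on the half-disc $\Re\theta<\theta_1$, $|\theta-\theta_1|<3n^\varepsilon$, by Proposition~\ref{moment} and \eqref{D1}. Consider a point as in \eqref{cont}. Comparison with the Green function of the half-disc shows that the harmonic measure of the slit $[1,2]$, seen from this point, is at least $c(\theta_1-\Re\theta)/\Theta^2\ge cn^{-1/2-3\varepsilon}$. Since $\rho^2=n^{1/2+10\varepsilon}$, the two-constants theorem proves \eqref{cont}.

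\smallskip
\emph{Step 4: The correction term.} Replace the covariance of $iZ+\phi$ and the averages over $\Z/N$ by their limits on $\R/\Z$. This changes \eqref{D2} by $O(\Theta^C(1+r)^2/(nN))$, which is within its error.

Now integrate the main term against $e^{-(1-\theta/(2\pi^2))r}$ over $b\in\R^2$. Then $b+iZ$ acquires the variance $g_1$, and the whole field has covariance $\Gamma=1+G$, where
$$G(u)=-z\,\frac{\cos z(1-2u)}{\sin z},\qquad\int_0^1G=-1,\quad G(0)^2=L^2-z^2,\quad\int_0^1G^3=\frac{z^2}3-L^2.$$
By Wick's formula, the mean of $n(R_2+\frac12R_1^2)$ becomes
$$pq\Big(\frac{\Gamma(0)}2-\frac{\Gamma(0)^2}4\Big)+(q-p)^2\int_0^1\Big(\frac{\Gamma^3}{12}-\frac{\Gamma^2}4\Big)=\frac{(1-pq)(1-L^2)}{12}+\frac{(1+5pq)\theta}{72}.$$
The shift in \eqref{YW} subtracts $\theta/12$ from this. So the main term of $M$ is
\begin{equation}\label{first}
L+\delta\Big(\frac{L-L^3}{12}-\frac{5\theta L}{72}\Big),
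\end{equation}
which is the transform of the signed measure with distribution function $F+\delta\gamma$.

\smallskip
\emph{Step 5: Inversion.} Use \eqref{perron} with $H=n^{3/2}$. Lemma~\ref{weyl} removes $|\tau|>n^\varepsilon$, and \eqref{cont} replaces $M$ by $e^{-\theta d}\widetilde M$ on the rest of the line.

For \eqref{b1}, take $\sigma=-1/(8y^2)$. The part $r>\sqrt n$ of $\widetilde M$ is negligible. On this line $|L(\theta)|\asymp|\theta|^{1/2}e^{-\Re\sqrt{-\theta/2}}$, so $e^{-\sigma y}\int\Theta^C|L^\flat|\,d\tau=O(y^{-C'}F(y))$. Now \eqref{D2} and \eqref{first} give \eqref{b1}. The discarded terms are $O(e^{-cn^{\varepsilon/2}})$, while $F(y)\ge e^{-n^{\varepsilon/4}}$.

For $y\ge\frac12$, take $\sigma=\theta_1-1/y$ and put $r_0=\theta_1y$. Then $|\widetilde M|\le Cy|L^\flat|$ on the line, so the error in \eqref{perron} is $O(yn^{-3/2}e^{-r_0})$. Exchange the integrals over $b$ and $\theta$. Move the $\theta$-contour to $\Re\theta=3\pi^2$ when $r\le r_0$, and to $\Re\theta=\pi^2$ when $r>r_0$. The horizontal segments are negligible by the decay of $L^\flat$. On the new contours,
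$$\big|e^{-(1-\theta/\theta_1)r-\theta y}\big|\le e^{-r_0-|r-r_0|/3}.$$
If $y\le\sqrt n/100$, we may drop $r>\sqrt n$, and the error in \eqref{D2} contributes $O(y^3n^{-3/2}e^{-r_0})$. So does the replacement of $\theta_1$ by $2\pi^2$. In the main term, extend the integrals to infinity, move all contours to $\Re\theta=\pi^2$ and integrate over $b$. By \eqref{first} this proves \eqref{b2}.

For \eqref{b3}, use \eqref{D1} instead. We have $e^{-\lambda r^2/n}=e^{-\lambda r_0^2/n}+O(|r-r_0|/\sqrt n)$. After this replacement, integrate over $r\in(0,r_0)$ and $r\in(r_0,\infty)$. Up to $O(e^{-3\pi^2y})$, we obtain the same integrand
$$e^{-r_0}\,\frac{L_N^\flat(\theta)e^{-\lambda(\theta)r_0^2/n}}{\theta(1-\theta/\theta_1)}$$
on the two contours, with opposite signs. Their sum is given by the residue at $\theta_1$. Since $L^\flat(2\pi^2)=2$ and $\lambda(\theta_1)=(1-pq)/6+O(N^{-2})$, this is \eqref{b3}.
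\end{proof}

\medskip
\subsection*{The Lower Tail}
For smaller $y$ the correction is no longer a small perturbation, and it has to be found in the exponent.

\begin{prop}\label{lower}
If $K$ is a large enough constant, then for $K/n\le y\le n^{-\varepsilon/4}$,
$$\frac{\delta}{200y^2}\le\log\frac{F_Y(y)}{F(y)}\le\frac{\delta}{100y^2}.$$
\end{prop}

\begin{proof}
Put $y'=y+5\delta/72$, $\mu=1/(2y')$, $\beta_0=\mu^2/2$ and $\kappa=\sqrt{\mu/n}$. Then $\mu\ge cn^{\varepsilon/4}$ and $\kappa\le K^{-1/2}$. Fix a large constant $A$; we choose $K$ after $A$. We claim that for $\beta=w\beta_0$, with $\frac14\le\Re w\le4$ and $|\Im w|\le2A$,
\begin{equation}\label{ground}
M(-\beta)=\sqrt{2\beta}\,\exp\Big(-\sqrt{\beta/2}+\frac{5\delta\beta}{72}+\mathcal E(\beta)\Big),\qquad\mathcal E=O_A\Big(\mu\kappa^3+\frac1n\Big),
\end{equation}
with $\mathcal E$ analytic, and real for real $\beta$. Note that $\mu\kappa^3\asymp\kappa\delta/y^2$.

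\smallskip
\emph{Step 1: A trace.} Let $\vartheta=\mu/N=pq\kappa^2$ and $V(x)=e^{-\vartheta wx^2/4}$. Define
$$\mathcal T\psi(x)=V(x)\big[p\,(V\psi)(x+\kappa q)+q\,(V\psi)(x-\kappa p)\big].$$
This is a contraction from $\ell^2(\Gamma_{j+1})$ to $\ell^2(\Gamma_j)$, where $\Gamma_j=\kappa(\Z-jp)$ and each point has mass $\kappa$. On $\Gamma_0=\Gamma_N$,
$$\operatorname{tr}\mathcal T^N=\binom Ns p^sq^t\;E\Big[e^{-\beta W}\sum_{x\in\kappa\Z}e^{-\mu w(x+\kappa\bar h)^2/2}\Big].$$
A rotation of the word preserves $W$ and shifts $\bar h$ by $p$ modulo $1$. As $s$ and $N$ are coprime, averaging over rotations turns the inner sum into $1/N$ times a sum over a coset of $\kappa\Z/N$, the same for all words. By Poisson summation this equals $\kappa^{-1}\sqrt{2\pi/(\mu w)}\,(1+O(e^{-cn}))$. Hence
\begin{equation}\label{trace}
Ee^{-\beta W}=\sqrt{2\beta}\,(1+O(1/n))\operatorname{tr}\mathcal T^N.
\end{equation}

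\smallskip
\emph{Step 2: An approximate eigenfunction.} Let $\mathcal H=\frac12(-\partial^2+wx^2)$, with ground state $\psi_0=e^{-\sqrt wx^2/2}$, and let
$$\mathcal H_\kappa=\mathcal H-\frac{\kappa(q-p)}6\partial^3-\frac{\kappa^2(1-6pq)}{24}\partial^4.$$
Second-order perturbation theory in the Hermite basis gives $\psi=\psi_0+\kappa\psi_1+\kappa^2\psi_2$, with $\psi_1,\psi_2$ polynomial multiples of $\psi_0$, such that $\mathcal H_\kappa\psi=\Lambda\psi+O(\kappa^3)$ and
$$\Lambda=\frac{\sqrt w}2+\kappa^2w\Big(\frac{11(q-p)^2}{288}-\frac{1-6pq}{32}\Big)=\frac{\sqrt w}2+\frac{\kappa^2w(1+5pq)}{144}.$$
Since $\vartheta\le\kappa^2$, Taylor's formula gives
\begin{equation}\label{quasi}
\mathcal T\psi=\psi-\vartheta\mathcal H_\kappa\psi+\tfrac12\vartheta^2\mathcal H^2\psi+O(\vartheta\kappa^3)=e^{-\vartheta\Lambda}\psi+O(\vartheta\kappa^3).
\end{equation}
The errors have Gaussian decay in $x$, so they hold in every $\ell^2(\Gamma_j)$.

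\smallskip
\emph{Step 3: A spectral gap.} By Mehler's formula, $e^{-u\mathcal H}$ has norm $O(e^{-3u\Re\sqrt w/2})$ on the invariant subspace $\{f:\int f\psi_0=0\}$, for $u\ge1$. Fix $u$ so large that this norm is at most $\frac18|e^{-u\sqrt w/2}|$ for all our $w$. Split $\mathcal T^N$ into $m=\lfloor\mu/u\rfloor$ factors $\mathcal T^\ell$ of nearly equal lengths, so that $\ell\vartheta\to u$.

View $\ell^2(\Gamma_j)$ as a space of step functions in $L^2(\R)$. As $\kappa\to0$ and $\mu\to\infty$, each factor tends to $e^{-u\mathcal H}$ in Hilbert--Schmidt norm, uniformly in $p$, $w$ and $j$. Indeed, its kernel at $(x,x')$ is $\kappa^{-1}$ times a binomial probability, times the mean of a Feynman--Kac weight over a random bridge from $x$ to $x'$. The binomial variance $\ell pq$ tends to infinity. So the kernel converges locally uniformly, by the local limit theorem and the invariance principle for sampling without replacement \cite[Theorem 24.1]{Bil}. Moreover the kernel is bounded. The integral of its modulus over $x'$ is $O(1/(1+x^2))$, and the part with $|x'-x|>v$ is $O(v^{-2})$, both by Kolmogorov's maximal inequality. This controls the tails.

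Decompose each $\ell^2(\Gamma_j)$ as $\mathbb C\psi\oplus\{f:\sum f\psi=0\}$. By this convergence and \eqref{quasi}, each $e^{\ell\vartheta\Lambda}\mathcal T^\ell$ has the form
$$\begin{pmatrix}1+O(\kappa^3)&o(1)\\O(\kappa^3)&Q\end{pmatrix},\qquad\|Q\|_{\rm op}\le\tfrac14,\quad\|Q\|_{\rm HS}\le C.$$
The induced maps on lines through $(1,f)$ contract a ball $|f|\le C\kappa^3$ into itself. Their composition has a fixed point. In bases adapted to its orbit all the factors are upper triangular, with diagonal entries $1+O(\kappa^3)$ and an operator of norm at most $\frac13$. Consequently
$$e^{\mu\Lambda}\operatorname{tr}\mathcal T^N=e^{O(m\kappa^3)}+O(3^{-m})=\exp O(\mu\kappa^3+e^{-c\mu}),$$
with an exponent continuous in $w$. Since $\mu\Lambda=\sqrt{\beta/2}+(1+5pq)\beta/(72n)$, the claim \eqref{ground} follows from \eqref{trace} and \eqref{YW}.

\smallskip
\emph{Step 4: Inversion.} Suppose first that $\beta_0\le n^{1.1}$, so that $\mathcal E=o(1)$. Use \eqref{perron} with $\sigma=-\beta_0$ and $H=n^{3/2}$. For $A$ large, Lemma~\ref{weyl} makes $|\tau|>A\beta_0$ negligible. Without $\mathcal E$, the integral over the whole line gives $\sqrt{2/(\pi y')}\,e^{-1/(8y')}$. As $\beta_0$ is the saddle point, the integral of the modulus has the same order. Hence
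$$F_Y(y)=F(y')\big(1+O(\mu\kappa^3+1/n+\beta_0n^{-3/2})\big).$$

Suppose next that $\beta_0>n^{1.1}$, and put $\Phi(\beta)=\log M(-\beta)+\beta y$. By \eqref{ground} and Cauchy's estimates, $\Phi(w\beta_0)/\mu$ and its first three derivatives are close to those of $w/4-\sqrt w/2$. So $\Phi$ has a real minimum at some $\beta_1$ near $\beta_0$. Use \eqref{perron} with $\sigma=-\beta_1$ and $H=A\beta_0$. Laplace's method gives a main term $\asymp\mu^{-1/2}e^{\Phi(\beta_1)}$, and the error in \eqref{perron} is smaller by a factor $O(1/A)$. Thus $\log F_Y(y)=\log F(y')+O(\mu\kappa^3+\log n)$.

In both cases $\log(F_Y(y)/F(y'))=(O(K^{-1/2})+o(1))\,\delta/y^2$. Finally,
$$\log\frac{F(y')}{F(y)}=\Big(\frac5{576}+O(1/K)+o(1)\Big)\frac{\delta}{y^2}.\qedhere$$
\end{proof}

\medskip
\subsection*{The Smallest Partitions}
When $y=O(1/n)$, the path $h$ stays within a few steps of its mean, and there is no diffusion limit. Here we exhibit enough words directly. The constant $\frac18$ in the lower tail of $U^2$ will come from the identity $1-p^3-q^3=3pq$.

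\begin{prop}\label{small}
For every $K$ there is $c>0$ such that $F_Y(y)\ge F((1+c)y)$ for all $0<y\le K/n$, when $n$ is large.
\end{prop}

\begin{proof}
The word with $h_j=\lfloor jp\rfloor-jp$ has $Y=0$ and $|h_j-\bar h|\le\frac12$. For $a\le\frac12$, move each of its ones cyclically to the right by any integer in $[0,aN/s]$. This produces at least $(aN/s)^s$ distinct words. In each of them $h$ has changed by $1$ at no more than $aN$ sites, up to a constant shift, so $Y\le2a/n$. Since $\binom Ns\le(eN/s)^s$, we get $F_Y(y)\ge(ny/(2e))^{2n}$ for $ny\le1$. This exceeds $F(2y)$ when $ny$ is at most a small constant $v_0$.

It remains to treat $v_0\le ny\le K$. Let $g$ be the density of $\sqrt v\,Z_1$, where $v\in[v_0/2,K]$, and put
$$\nu(x)=\int_{x-1/2}^{x+1/2}g,\qquad\alpha(x)=\frac1{\nu(x)}\int_{x+1/2-p}^{x+1/2}g.$$
Consider the Markov chain that moves from $x$ to $x+q$ with probability $\alpha(x)$, and to $x-p$ otherwise. Directly from the definitions,
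$$(\nu\alpha)(x-q)+(\nu(1-\alpha))(x+p)=\nu(x),$$
and $\nu$ sums to $1$ on each coset of $\Z$. So if $x_0$ has law $\nu$ on $\Z$, then $x_j$ has law $\nu$ on $\Z-jp$. For $0\le j<N$ these cosets partition $\Z/N$, here meaning the multiples of $1/N$. The steps of the chain spell a word.

The chain mixes in $O(1/p)$ steps, in the following sense. The function $\alpha$ is decreasing, with $-\alpha'\ge c_ap$ on $[-a,a]$, because $\alpha(x)$ is the mass of $[\frac12-p,\frac12]$ under the density proportional to $e^{-xu/v}g(u)$ on $[-\frac12,\frac12]$. Run two copies monotonically from independent positions at time $i$. Their distance never increases, and its initial mean is bounded. While they differ and lie in $[-a,a]$, it drops by $1$ with probability at least $c_ap$. So they have met by time $i+j$ with probability tending to $1$ as $pj\to\infty$, uniformly. Thus $x_i$ and $x_{i+j}$ are asymptotically independent. As $pN=s\to\infty$, we get $P[x_N=x_0]\ge c$. We also get a law of large numbers, by Chebyshev's inequality, for averages of functions of $x_j$ with polynomial growth.

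Let $k(x)$ be the relative entropy of Bernoulli$(\alpha(x))$ with respect to Bernoulli$(p)$. Uniformly in $p$, the functions $\alpha/p$, $\log\frac{q\alpha}{p(1-\alpha)}$, $k/p$ and $k'/p$ grow at most polynomially. The log-likelihood ratio of the word against independent letters is $\sum k(x_j)$ plus a martingale of variance $O(n)$. Evaluating the means as Riemann sums, we find that with probability $1-o(1)$,
$$\sum_{j<N}x_j^2=N\big(v+\tfrac1{12}+o(1)\big),\qquad\text{log-likelihood ratio}=NI+o(n),\qquad I=\int\nu k.$$
If also $x_N=x_0$, then the word has $s$ ones, and $Y\le(v+o(1))/n$ by \eqref{YW}. Changing the measure back gives
\begin{equation}\label{change}
F_Y\big((v+o(1))/n\big)\ge e^{-NI-o(n)}.
\end{equation}

Let $V$ be uniform on $[0,1]$ and independent of $Z_1$. Let $J(a)$ be the differential entropy of $\sqrt v\,Z_1+aV$ minus that of $\sqrt v\,Z_1$. Up to translation, $\nu$, $\nu\alpha/p$ and $\nu(1-\alpha)/q$ are the densities of this variable for $a=1$, $p$ and $q$. Hence
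$$I=J(1)-pJ(p)-qJ(q).$$
By \cite{GSV}, the derivative of $J$ with respect to $a^2/v$ is half the minimal mean square error in estimating $V$ from $\sqrt v\,Z_1+aV$. For $a>0$ that error is less than $\operatorname{Var}V=\frac1{12}$. So $J_0(a)=a^2/(24v)-J(a)$ is strictly increasing. Since $p\le\frac12$,
$$I=\frac{1-p^3-q^3}{24v}-p\big(J_0(1)-J_0(p)\big)-q\big(J_0(1)-J_0(q)\big)\le\frac{pq}{8v}-cp,$$
uniformly for $v$ in our compact range. Taking $v$ slightly below $ny$ in \eqref{change} gives $\log F_Y(y)\ge-1/(8y)+cn$. As $1/y\le n/v_0$, the proposition follows.
\end{proof}

\medskip
\subsection*{Proof of Theorem~\ref{main}}
We first collect the estimates into two comparisons of distribution functions, and then pass to quantiles.

\smallskip
\emph{Step 1}. Put $\Delta(y)=\min\{y,(1+y^2)/n\}$. We claim that
\begin{align}
F_Y(y)&\ge F\big(y+c\Delta(y)\big)&&\text{for all }y>0,\label{I}\\
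F_Y(y)&\le F\big(y+C(1+y^2)/n\big)&&\text{for }0\le y\le cn.\label{II}
\end{align}

For $K/n\le y\le n^{-\varepsilon/4}$, both follow from Proposition~\ref{lower}, since $(\log F)'\sim1/(8y^2)$. For $y\le K/n$, \eqref{I} is Proposition~\ref{small}, and \eqref{II} follows from the case $y=K/n$ by monotonicity.

Let $\varepsilon$ and $c_1$ be small. For $n^{-\varepsilon/4}\le y\le c_1\sqrt n$, the errors in \eqref{b1} and \eqref{b2} are at most $\frac12\delta\gamma(y)$. So $F_Y-F\asymp(1+y^2)F'/n$. The density $F'$ changes by a bounded factor under the shifts in question, and both claims follow.

For $y\ge C_1\sqrt{n\log n}$ with $C_1$ large, Proposition~\ref{moment} gives $\bar F_Y(y)\le e^{-2\pi^2y-cy^2/n}$, and hence \eqref{I}. For $c_1\sqrt n\le y\le C_1\sqrt{n\log n}$, \eqref{I} follows from \eqref{b3} once $c$ is small in terms of $C_1$. Similarly, \eqref{II} follows from \eqref{b3} up to a small multiple of $\sqrt{n\log n}$. Beyond that point it follows from \eqref{b4}, since then $\log n=O(y^2/n)$.

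\smallskip
\emph{Step 2}. Realize $Y$ as $\min\{y:F_Y(y)\ge F(U^2)\}$. Let $y$ solve $y+c\Delta(y)=U^2$, where we may assume $c\le1$. Then $Y\le y$ by \eqref{I}, and $y\ge U^2/2$. Therefore
$$U^2-Y\ge c\Delta(y)\ge\tfrac c4\Delta(U^2).$$

For the upper bound, $U^2-Y\le U^2$ since $Y\ge0$. If $Y\le cn$, then $F(U^2)\le F_Y(Y)$ and \eqref{II} give $U^2-Y\le C(1+Y^2)/n\le C(1+U^4)/n$. If $Y>cn$, then also $U^2>cn$, so $U^2-Y\le U^4/(cn)$. Since $n\asymp s$, the theorem is proved. \qed

\medskip
Corollary~\ref{cor} now follows. Part (1) comes from $Y\le U^2$ and the alternating series for $\bar F$. Its constants are sharp because $Y\to U^2$ and $\bar F(y)\sim2e^{-2\pi^2y}$. For (2), any coupling has $E|U^2-Y|\ge\frac1{12}-EY$, and ours attains equality, so Armstrong's formula gives the value. For (3), combine \eqref{I} and \eqref{II} with the estimates on $F'/F$ and $F'/\bar F$.

\end{document}
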